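\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}{Problem}
\def\B{\,\square\,}

\begin{document}
\title{Regular partial cubes of girth six and\\ vertex-transitive partial cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A partial cube is an isometric subgraph of a hypercube. We prove that a finite regular partial cube of valency at least three is either a middle level graph or has a 4-cycle sharing an edge with another convex cycle of length at most six. Hence the middle level graphs are the only finite regular partial cubes of girth six, as Marc conjectured for vertex-transitive graphs. We also extend Marc's classification of cubic, vertex-transitive partial cubes to infinite graphs, replacing transitivity by a counting condition. Finally, perfect codes show that in every valency from six on there are vertex-transitive partial cubes other than products of middle level graphs and Cayley graphs of Coxeter groups.
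\end{abstract}

\section{Introduction}

Regular partial cubes are plentiful already in valency three \cite{Epp,KS}, but become scarce under further conditions. Mulder \cite{Mul} showed that finite regular median graphs are hypercubes. Weichsel \cite{Wei} showed that distance-regular partial cubes are hypercubes, even cycles or middle level graphs. Here the \emph{middle level graph} $M_d$, also called the doubled Odd graph, is the inclusion graph of the $(d-1)$-subsets and $d$-subsets of a $(2d-1)$-set. The graph $M_3$ is the generalized Petersen graph $G(10,3)$.

Marc \cite{MarcVT} proved that the finite, cubic, vertex-transitive partial cubes are $M_3$, the prisms $K_2\B C_{2n}$, the cubic permutahedron, the truncated cuboctahedron and the truncated icosidodecahedron. The main step is to show that, outside $M_3$, some 4-cycle is adjacent to another convex cycle of length four or six. For higher valencies he conjectured that the middle level graphs are the only vertex-transitive partial cubes of girth six.

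Two earlier results are closest to this conjecture. Marc \cite{MarcGirth} proved that no finite partial cube has minimum degree at least three and girth above six. Xie, Feng and Xu \cite{XFX}, building on their work on 2-arc-transitive partial cubes \cite{XFX2}, proved that a finite regular partial cube of girth six is a middle level graph provided that \emph{all} its convex cycles have length six. They asked whether vertex-transitivity forces this extra condition.

We prove the main step of Marc's classification in every valency and with no symmetry assumption. Say that a partial cube has \emph{isolated squares} if no 4-cycle shares an edge with another convex cycle of length at most six. This holds in particular when there are no 4-cycles.

\begin{thm}\label{thm:main}
Let $G$ be a finite partial cube with isolated squares and minimum degree at least $d\geq3$. Then $G$ has a convex subgraph isomorphic to $M_d$.
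\end{thm}

A connected $d$-regular graph has no proper $d$-regular subgraph, and $C_6=M_2$. So the conjecture follows, in a stronger form.

\begin{cor}\label{cor:main}
A finite regular partial cube with isolated squares is $K_1$, $K_2$, an even cycle or a middle level graph. In particular, the finite regular partial cubes of girth six are exactly the graphs $M_d$, $d\geq2$.
\end{cor}

The same method removes both finiteness and the use of automorphisms from the cubic classification. For $2\leq p,q,r\leq\infty$, let $\Gamma(p,q,r)$ be the Cayley graph of the Coxeter group
\[
\langle s_1,s_2,s_3\mid s_1^2,\ s_2^2,\ s_3^2,\ (s_1s_2)^p,\ (s_2s_3)^q,\ (s_1s_3)^r\rangle,
\]
where relators with exponent $\infty$ are omitted. Cayley graphs of Coxeter groups are always taken with respect to the standard generators.

\begin{thm}\label{thm:cubic}
For a finite or infinite cubic partial cube $G$, the following are equivalent:
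\begin{enumerate}[(i)]
\item $G$ is vertex-transitive;
\item for each $k$, all vertices lie on the same number of convex cycles of length $k$;
\item $G$ is isomorphic to $G(10,3)$ or to some $\Gamma(p,q,r)$.
\end{enumerate}
\end{thm}

Up to order, the triples giving finite graphs are $(2,2,n)$ with $n<\infty$, $(2,3,3)$, $(2,3,4)$ and $(2,3,5)$. This recovers the theorem of \cite{MarcVT}, which our proof does not use.

These results might suggest that every finite vertex-transitive partial cube is a Cartesian product of middle level graphs and Cayley graphs of Coxeter groups. Call such products \emph{standard}. They are the examples listed in \cite{MarcVT}, where the existence of others is left open. Others do exist.

\begin{thm}\label{thm:codes}
Let $K$ be a binary perfect $e$-error-correcting code of length $n>2e+1$, where $e\geq1$. The words at distance exactly $e$ from $K$ induce an $(n-e)$-regular partial cube $G(K)$, which is not standard and is prime for the Cartesian product. It is vertex-transitive if $K$ is a Hamming code or the Golay code. Finite non-standard vertex-transitive partial cubes exist in every valency $d\geq6$.
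\end{thm}

For the Hamming code of length seven, $G(K)$ is the Dejter graph, a well-known symmetric subgraph of the 7-cube (see \cite{BDT}). We claim no novelty for the graphs themselves, and include them because they limit what a general classification can say.

\section{Preliminaries}

This section fixes notation and recalls basic facts. Each of the next three sections proves one of the theorems.

The vertices of a hypercube are the finite subsets of a possibly infinite set of \emph{labels}. We write $+$ for symmetric difference and $x+a$ for $x+\{a\}$. The edge joining $x$ and $x+a$ has label $a$. A partial cube $G$ is always regarded as an isometric subgraph of a hypercube, so $d(x,y)=|x+y|$, and the labels occurring in $G$ correspond to its $\Theta$-classes. A label $a$ is a \emph{direction at} a vertex $x$ if $x+a\in G$. A subgraph is \emph{convex} if it contains every geodesic between its vertices. We use the following standard facts freely (see \cite{HIK}).

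\begin{itemize}
\item A path is a geodesic if and only if its labels are distinct. The \emph{interval} $I(u,v)$, the union of all $u,v$-geodesics, is the intersection of $G$ with the subcube through $v$ spanned by the labels in $u+v$.
\item The convex subgraphs are the intersections of $G$ with subcubes. Thus an edge leaving a convex subgraph $H$ has a label not occurring in $H$, and a proper convex subgraph misses some label of $G$.
\item A convex cycle of length $2k$ has $k$ labels, each on two opposite edges. It is the interval between any two of its opposite vertices. Every 4-cycle is convex.
\end{itemize}

We call a \emph{convex} cycle a \emph{square}, a \emph{hexagon} or a \emph{long cycle} if its length is four, six or at least eight, respectively. As in \cite{MarcGirth,MarcVT}, two distinct convex cycles \emph{intertwine} if they share a path of length two. Their intersection is convex, so it is then a path shorter than half of either cycle. In particular, a square intertwines with no convex cycle. Having isolated squares is inherited by convex subgraphs.

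A \emph{flip} of a geodesic replaces a subpath that is half of a convex cycle by the other half. The next lemma and its consequences are essentially known (see \cite{CKM,MarcMirror}); we include a short proof.

\begin{lem}\label{lem:flip}
In a partial cube, any two $u,v$-geodesics are related by a sequence of flips.
\end{lem}

\begin{proof}
We use induction on $r=d(u,v)$, the cases $r\leq 1$ being trivial. Geodesics with a common inner vertex are equivalent under flips by induction. Color each vertex of $I(u,v)-\{u,v\}$ by the class of the geodesics through it. Adjacent vertices get the same color, and each color occurs at each distance $1,\ldots,r-1$ from $v$.

Suppose there are at least two colors. Let $p,q$ have different colors, with $d(v,p)+d(v,q)=r$. A $p,q$-geodesic stays in $I(u,v)$, so it passes through $v$ or $u$. Hence the subsets $v+p$ and $v+q$ of $v+u$ are disjoint or cover $v+u$. By their sizes they are complementary, so $q$ determines $p$. It follows that there are exactly two colors, each with one vertex at each distance from $v$. Then $I(u,v)$ is a convex cycle and its two geodesics differ by a flip, a contradiction.
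\end{proof}

Given a \emph{base} vertex $u$, a direction $a$ at $v$, or its edge, is \emph{down} if $a\in v+u$. A path is \emph{descending} if each step is down. A \emph{cycle below $v$} is a convex cycle through $v$ contained in $I(u,v)$. Both of its halves starting at $v$ are descending. Let $\Lambda(v)$ be the graph on the down directions at $v$, two being adjacent if their edges lie on a cycle below $v$.

\begin{cor}\label{cor:flip}
For $v\neq u$ the graph $\Lambda(v)$ is connected. The complex obtained from $G$ by attaching a disc to each convex cycle is simply connected.
\end{cor}

\begin{proof}
A flip changing the first edge of a $v,u$-geodesic uses a cycle below $v$. For the second statement, a breadth-first spanning tree shows that the fundamental group of $G$ is generated by closed walks formed by two geodesics with the same ends.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

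We begin with two ways of producing hexagons. Write $H(x;a,b,c)$ if $G$ has a hexagon whose labels, read from $x$, are $a,b,c,a,b,c$. Reading it backwards gives $H(x;c,b,a)$.

\begin{lem}\label{lem:hex}
Let $G$ be a partial cube with isolated squares.
\begin{enumerate}[(i)]
\item If a path from $x$ has labels $a,b,c,a$, then $H(x;a,b,c)$.
\item If $H(x;a,b,c)$ and $H(x;a,b,f)$ with $c\neq f$, then $H(x;c,b,f)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The ends $x$ and $x+b+c$ have a common neighbor in $G$. The vertex $x+b$ is adjacent to three vertices of the path and would create two squares with a common edge. Hence $x+b\notin G$ and $x+c\in G$, which closes a 6-cycle. The vertex $x+a+c$ is adjacent to three vertices of this cycle and is excluded for the same reason. So the cycle is the intersection of $G$ with a subcube.

(ii) Apply (i) to the path $x+c+b,\ x+c,\ x,\ x+f,\ x+f+b$.
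\end{proof}

Repeating (i) builds a whole middle level graph from a small tree.

\begin{lem}\label{lem:grow}
Let $v$ be a vertex of a partial cube $G$ with isolated squares. Let $A,B$ be disjoint sets of labels with $|A|=d\geq3$ and $|B|=d-1$. If $v+a$ and $v+a+b$ are in $G$ for all $a\in A$ and $b\in B$, then $G$ has a convex subgraph isomorphic to $M_d$.
\end{lem}

\begin{proof}
Let $L$ consist of all $y=v+A'+B'$ with $A'\subseteq A$, $B'\subseteq B$ and $|A'|-|B'|\in\{0,1\}$. The map $y\mapsto A'\cup(B\setminus B')$ identifies $L$ with $M_d$.

We show $y\in G$ by induction on $|A'|+|B'|$. Values up to two are covered by the hypothesis. For larger values, choose distinct $p,q\in A'$ and $r\in B'$ if $|A'|>|B'|$, and distinct $p,q\in B'$ and $r\in A'$ otherwise. The path
\[
y+p,\quad y+p+r,\quad y+p+q+r,\quad y+q+r,\quad y+q
\]
lies in $L$, and in $G$ by induction. Lemma \ref{lem:hex}(i) completes it to a hexagon, whose sixth vertex is $y$.

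The intersection of $G$ with the subcube spanned by $L$ is connected. If it were larger than $L$, it would have a vertex outside $L$ adjacent to $L$. Such a vertex has $d+1$ neighbors in $L$, any two of which have a common neighbor in $L$. This gives two squares with a common edge. Hence $L$ is convex.
\end{proof}

The central issue is the following property of a partial cube:
\begin{equation}\label{eq:I}
\text{any two intertwining convex cycles are both hexagons.}\tag{I}
\end{equation}
We first derive consequences of \eqref{eq:I}. We then apply them to proper convex subgraphs in order to prove \eqref{eq:I} itself.

\begin{lem}\label{lem:descent}
Let $G$ be a partial cube with isolated squares that satisfies \eqref{eq:I}, and fix a base $u$. The following hold at every vertex $v$.
\begin{enumerate}[(i)]
\item Let $vv_1v_2v_3$ be a descending path with labels $a,b,c$ on a convex cycle $C$, and let $f\neq b$ be a down direction at $v_1$. Then one of the following holds:
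\begin{itemize}
\item[(H)] $C$ is a hexagon and $H(v;a,f,c)$;
\item[(S)] $C$ is long, the edges $b,f$ at $v_1$ lie on a square, and the next step $v_3v_4$ along $C$ is not down.
\end{itemize}
\item Let the edges $a,b$ at $v$ lie on a cycle below $v$ that is not a square, and let $c$ be a down direction at $v+b$. Then the path $v+a,\ v,\ v+b,\ v+b+c$ lies on a cycle below $v$.
\item Any two down edges at $v$ lie on a cycle below $v$. If $v$ has at least three down edges, then any two of them lie on a hexagon below $v$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove the three statements together by induction on $d(u,v)$. They are vacuous for $v=u$.

(i) The cycle $C$ has at least three labels, so it is not a square. The edge $f$ at $v_1$ leaves $C$, so $f$ is not a label of $C$. By (iii) at $v_1$, the edges $b,f$ lie on a cycle $C'$ below $v_1$.

Suppose $C'$ is not a square. By (ii) at $v_1$, some convex cycle contains $v_1+f,v_1,v_2,v_3$. It intertwines with $C$, so both are hexagons. Thus $H(v_1;b,c,a)$ and $H(v_1;b,c,f)$. Lemma \ref{lem:hex}(ii) gives $H(v_1;a,c,f)$. Reading this hexagon from $v$ towards $v_1$ gives (H).

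Suppose $C'$ is a square. Then $C$ is long, since squares are isolated. Assume that $v_3v_4$ is down. The directions $c,f$ are down at $v_2$, so their edges lie on a cycle $C''$ below $v_2$. This cycle differs from $C'$ and shares an edge with it, so it is long. It also differs from $C$, so by \eqref{eq:I} it does not contain $v_3v_4$. Apply (i) at $v_2$ to the path of $C''$ starting with $v_2v_3$, with $v_3v_4$ as the additional down edge. Alternative (H) fails because $C''$ is long. Alternative (S) fails because the first four steps along $C''$ are down. This contradiction proves (S) for $C$.

(ii) If the given cycle continues from $v+b$ in direction $c$, there is nothing to prove. Otherwise apply (i) to its half starting with $b$. Since this half is descending, (S) is impossible. So the cycle is a hexagon, the third label of the half is $a$, and $H(v;b,c,a)$. The latter hexagon is the required cycle.

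(iii) Since $\Lambda(v)$ is connected, it suffices to show that for each path $a,b,c$ in $\Lambda(v)$, all three pairs of these edges lie on hexagons below $v$. Let $C_1,C_2$ be cycles below $v$ through $a,b$ and through $b,c$, respectively. They share an edge, so by symmetry we may assume that $C_1$ is not a square. Let $C_2$ continue from $v+b$ in direction $f$. By (ii), a cycle below $v$ contains $v+a,v,v+b,v+b+f$. It intertwines with $C_2$, so $H(v;b,f,a)$ and $H(v;b,f,c)$. Lemma \ref{lem:hex}(ii) gives $H(v;a,f,c)$. All labels of these three hexagons belong to $v+u$, so they are below $v$.
\end{proof}

The idea of examining a minimal intertwining pair comes from \cite{MarcGirth}. There the residue of intertwining is minimized, while we minimize the number of labels.

\begin{prop}\label{prop:I}
Every finite or infinite partial cube with isolated squares satisfies \eqref{eq:I}.
\end{prop}

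\begin{proof}
Otherwise a long cycle $C$ intertwines with some convex cycle. Choose such a pair with the fewest labels in total, and replace $G$ by its intersection with the subcube spanned by the pair. Every proper convex subgraph of $G$ now satisfies \eqref{eq:I}, so Lemma \ref{lem:descent} applies to it.

Write $C=(x_0x_1\ldots x_{2k-1})$ with $k\geq4$ and indices modulo $2k$. Let $e_i=e_{i+k}$ be the label of $x_{i-1}x_i$, and let $Z$ be the set of labels of $G$ not on $C$. By minimality, every convex cycle $D$ intertwining with $C$ uses all labels of $Z$. For such $D$, call the path $C\cap D$ an \emph{arc}. We write $[i,j]$ for the path $x_ix_{i+1}\ldots x_j$. Arcs have length between $2$ and $k-1$.

Each end of an arc has a direction in $Z$, along which $D$ leaves $C$. An inner vertex has none, because $D$ is convex and uses all of $Z$. Therefore
\begin{equation}\label{eq:ends}
\text{an end of an arc is never an inner vertex of an arc.}
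\end{equation}
We also need the following observation. Suppose $u\in G$ is such that $x_k+u$ contains $e_k$ and $e_1$, but not all labels of $C$. Then $I(u,x_k)$ is a proper convex subgraph not containing $C$. Lemma \ref{lem:descent}(iii) shows that
\begin{equation}\label{eq:obs}
I(u,x_k)\text{ contains a convex cycle through }x_{k-1}x_kx_{k+1}\text{ other than }C.
\end{equation}
In particular, $Z\subseteq x_k+u$.

\medskip\noindent
\emph{Step 1. If $D$ intertwines with $C$, its labels are those of $C\cap D$ together with $Z$.}

Number $C$ so that the arc is $[0,m]$. Let the half of $D$ starting with $x_0x_1$ have labels $e_1,\ldots,e_m,c_1,\ldots,c_t$. Then $c_1\in Z$. Suppose some $c_j$ is a label of $C$, and take $j$ largest. Thus $j>1$, and $c_j=e_l$ with $m<l\leq k$. Moreover $l\neq k$, since the edge $x_0x_{-1}$ leaves $D$.

Walking backwards along $D$ from $x_0$, we reach $u=x_0+c_t+\dots+c_j$. The set $x_k+u$ contains all labels of $C$ except $e_l$. By the observation it contains $Z$. But it does not contain $c_1$, a contradiction.

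\medskip\noindent
\emph{Step 2. If $[p,q]$ is an arc, then so is $[q,p+k+1]$.}

We may assume $[p,q]=[0,m]$. By Step 1, a cycle defining this arc contains $u=x_m+Z+e_1$. Take $u$ as the base. We have
\[
x_k+u=\{e_{m+1},\ldots,e_k,e_1\}\cup Z.
\]
This set contains neither $e_2$ nor $e_m$. So \eqref{eq:obs} gives a cycle $D'$ below $x_k$ whose arc is $[i,k+1]$ for some $m\leq i<k$. By Step 1, the descending half of $D'$ starting with $x_kx_{k-1}$ has labels
\[
e_k,\ldots,e_{i+1},\ z_1,\ldots,z_t,\ e_1,\qquad\text{where }Z=\{z_1,\ldots,z_t\}.
\]
Suppose $i>m$. Then $e_i$ is another down direction at $x_i$. Inside $I(u,x_k)$, apply Lemma \ref{lem:descent}(i) to the three steps of this half starting at $x_{i+1}$, with $f=e_i$.

In case (H), a hexagon contains $x_{i+1}x_ix_{i-1}$. Then $x_i$ is an inner vertex of an arc, contrary to \eqref{eq:ends}.

In case (S), there is no fourth down step, so $t=1$. Also, the edges $z_1,e_i$ at $x_i$ lie on a square. Hence $y=x_i+z_1$ has the three distinct directions $z_1,e_i,e_1$. They all belong to
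\[
y+x_0=\{z_1,e_1,\ldots,e_i\},
\]
which misses $e_k$. Apply Lemma \ref{lem:descent}(iii) in the proper convex subgraph $I(x_0,y)$, with base $x_0$. The edges $z_1,e_i$ at $y$ then lie on a hexagon as well as on a square, a contradiction. Thus $i=m$.

\medskip\noindent
\emph{Step 3. Conclusion.}

Take any arc and number $C$ so that it is $[0,m]$. Step 2 gives, in turn, the arcs
\[
[m,k+1],\qquad[k+1,m+k+1],\qquad[m+k+1,2k+2].
\]
By \eqref{eq:ends}, $x_{2k}=x_0$ is not an inner vertex of the last one. Hence $m+k+1\geq2k$, and so $m=k-1$. Thus every arc has length $k-1\geq3$. But the arc $[m,k+1]$ has length two, a contradiction.
\end{proof}

Lemma \ref{lem:descent} is now available whenever squares are isolated. It remains to find a vertex to which Lemma \ref{lem:grow} applies. We take a farthest vertex for a suitably weighted distance.

\begin{proof}[Proof of Theorem \ref{thm:main}]
After a translation, $\emptyset\in G$. For a label $a$ of $G$, put
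\[
W_a=\{x\in V(G):a\in x\},\qquad \omega(a)=|V(G)|-|W_a|>0.
\]
Choose a vertex $v$ maximizing $\sum_{a\in v}\omega(a)$. All edges at $v$ are down for the base $\emptyset$. There are at least three, so any two lie on a hexagon by Lemma \ref{lem:descent}(iii). Let $c$ be a direction at $v$ of least weight, and put $w=v+c$. The edge $vw$ lies on a hexagon, and hence on no square.

Let $a\neq c$ be a direction at $v$, and $b\neq c$ a direction at $w$. Then $a\neq b$, since $vw$ lies on no square. We claim that $v+a+b\in G$.

First we find a vertex $u$ with $a,b\in v+u$. If $b\in v$, take $u=\emptyset$. Otherwise, comparing $v$ with $w+b$ gives $\omega(b)\leq\omega(c)\leq\omega(a)$, so $|W_b|\geq|W_a|$. Since $v\in W_a\setminus W_b$, there is a vertex $u\in W_b\setminus W_a$, as required.

Use $u$ as the base. If $c$ is down at $v$, apply parts (iii) and (ii) of Lemma \ref{lem:descent} at $v$. Otherwise $c$ is down at $w$, and we apply them at $w$. In both cases the path $v+a,v,w,w+b$ lies on a convex cycle. This cycle equals or intertwines with a hexagon through $v+a,v,w$, so it is a hexagon by Proposition \ref{prop:I}. Thus $H(v;c,b,a)$, and this hexagon contains $v+a+b$. The claim is proved.

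Now let $A$ be a set of $d$ directions at $v$ including $c$, and let $B$ be a set of $d-1$ directions at $w$ other than $c$. These sets satisfy the hypotheses of Lemma \ref{lem:grow}.
\end{proof}

\section{Proof of Theorem \ref{thm:cubic}}

Clearly (i) implies (ii). The graphs in (iii) are vertex-transitive. They are also all partial cubes, since the map sending an element of a Coxeter group to its set of left inversions is an isometric embedding of the Cayley graph (see \cite[Chapter 1]{BB}). The next two lemmas show that (ii) implies (iii). A \emph{corner} is a pair of edges at a common vertex.

\begin{lem}
Let $G$ be a cubic partial cube satisfying (ii). If two convex cycles of $G$ intertwine, then $G\cong M_3$.
\end{lem}

\begin{proof}
Let $C_1,C_2$ intertwine along the path $P$, and let $x$ be an end of $P$. Two of the three corners at $x$ lie on $C_1$ and $C_2$, and so on no square. Hence $x$ lies on at most one square.

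Suppose that $x$, and so every vertex, lies on exactly one square. Then the edges on no square form a perfect matching. The first and last edges of $P$ belong to this matching, so $P$ has length at least three and $C_1,C_2$ are long. This applies to every intertwining pair, so no hexagon intertwines with any convex cycle. The corners at $x$ lie on $C_1$, $C_2$ and a square, so no hexagon passes through $x$. By (ii), $G$ has no hexagons. It therefore has isolated squares, and $C_1,C_2$ contradict Proposition \ref{prop:I}.

Thus $G$ has no squares, and $C_1,C_2$ are hexagons by Proposition \ref{prop:I}. After translating and renaming labels, and writing sets as strings, we have
\[
C_1=(1,12,2,23,3,13),\qquad C_2=(1,12,2,24,4,14).
\]
The vertex $\emptyset$ would create a square, so the common neighbor of $3$ and $4$ is $34$. Hence $G$ contains the graph $X$ formed by all singletons and pairs in $\{1,2,3,4\}$. It contains no triple of these labels, as that too would create a square. So the third edge at a pair $ij$ has a label $z_{ij}\notin\{1,2,3,4\}$.

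A singleton lies on three hexagons of $X$, and a pair on only two. By (ii), each pair, say $12$, lies on a hexagon not contained in $X$. This hexagon uses an edge from $12$ to a singleton, and all neighbors of singletons are in $X$. By symmetry we may assume that it contains $12,1,13$. Its third label is then $z=z_{12}=z_{13}$, and it contains $123+z$. As $123\notin G$, the common neighbor of $123+z$ and $23$ is $23+z$. Thus also $z_{23}=z$.

So every pair is contained in a triple on whose three pairs $z_{ij}$ is constant. Any two triples in $\{1,2,3,4\}$ share a pair, so all $z_{ij}$ equal one label $z$. Lemma \ref{lem:grow}, with $v=\{1\}$, $A=\{2,3,4\}$ and $B=\{1,z\}$, gives a subgraph $M_3$. It is all of $G$, since $G$ is cubic and connected.
\end{proof}

In the remaining case we obtain a Coxeter group from an edge coloring, as in \cite{MarcVT,MarcMirror}. We construct the coloring by transport along edges.

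\begin{lem}
Let $G$ be a cubic partial cube satisfying (ii). If no two convex cycles of $G$ intertwine, then $G\cong\Gamma(p,q,r)$ for some $p,q,r$.
\end{lem}

\begin{proof}
Each corner lies on at most one convex cycle. Define its \emph{order} to be half the length of this cycle, or $\infty$ if there is none. By (ii), the multiset of the three orders is the same at all vertices.

For each edge $vw$, choose a bijection $\tau_{vw}$ from the edges at $v$ to the edges at $w$, with $\tau_{wv}=\tau_{vw}^{-1}$, as follows. It fixes $vw$, and sends $f$ to $f'$ whenever $f,vw,f'$ are consecutive on a convex cycle. This prescribes a partial bijection, which we complete arbitrarily. The map $\tau_{vw}$ preserves the orders of the two corners containing $vw$. Since the multisets at $v$ and $w$ agree, it also preserves the order of the third corner.

Along a convex cycle, each of these maps fixes the edge being traversed and sends the preceding edge to the following one. The cycle is even, so the composition around it is the identity. By Corollary \ref{cor:flip}, the composition around every closed walk is the identity. We can therefore color the edges at one vertex $v$ by $1,2,3$ and transport the colors to all of $G$. In the resulting proper edge coloring, every convex cycle alternates between two colors, and the order $m_{ij}$ of a corner depends only on its colors $i,j$.

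Let $s_i$ move each vertex along its edge of color $i$. This defines a right action of the Coxeter group with exponents $m_{ij}$, and $g\mapsto vg$ is a covering map from $\Gamma(m_{12},m_{23},m_{13})$ onto $G$. All lifts of convex cycles are closed. By Corollary \ref{cor:flip}, all lifts of closed walks are closed, so the covering is an isomorphism.
\end{proof}

\section{Proof of Theorem \ref{thm:codes}}

We view words as subsets of an $n$-set. That $K$ is perfect means that the balls of radius $e$ around its words partition the hypercube. Distinct codewords are then at distance at least $2e+1$. We may assume $\emptyset\in K$.

\emph{Regularity and isometry.} Let $x\in G(K)$, and let $c$ be its nearest codeword. If $a\in x+c$, then $x+a\notin G(K)$. If $a\notin x+c$, then $x+a$ is at distance $e+1$ from $c$ and at least $e$ from all other codewords, so $x+a\in G(K)$. Thus $G(K)$ is $(n-e)$-regular. For any other vertex $y$ of $G(K)$ we have $x+y\not\subseteq x+c$, as otherwise $|y+c|<e$. So $x$ has a neighbor in $G(K)$ closer to $y$ in the hypercube, and $G(K)$ is isometric by induction. Note that it contains all sets of size $e$ or $e+1$, and no smaller set.

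\emph{The graph is not standard.} In a standard graph, three edges at a vertex that pairwise lie on squares lie in a 3-cube. Indeed, $M_d$ has no squares, squares in the Cayley graph of a Coxeter group come from commuting generators, and the property passes to Cartesian products.

An $(e+1)$-set is contained in at most one codeword of size $2e+1$. Since $n>2e+1$, it extends to an $(e+2)$-set $T$ contained in no such codeword. The distance from $T$ is $e+2$ to $\emptyset$, at least $e+1$ to codewords of size $2e+1$, and at least $e$ to larger codewords. Hence $T\in G(K)$. Choose $Y\subset T$ of size $e-1$. Of the eight sets between $Y$ and $T$, all but $Y$ are in $G(K)$. So the above property fails at $T$. It also fails in the product of $G(K)$ with any hypercube.

\emph{Primality.} In a partial cube that is a Cartesian product, edges from different factors have different labels, and lie on a square if they are incident. Given distinct labels $a,b$, take an $(e-1)$-set $Y$ avoiding both. The edges $a,b$ at $Y+a+b$ lie on no common square. Thus all labels belong to the same factor.

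\emph{Transitivity.} The Hamming code of length $2^r-1$, with $e=1$, and the Golay code of length $23$, with $e=3$, are linear. They are invariant under the groups $\mathrm{GL}_r(2)$ and $\mathrm{M}_{23}$ (the Mathieu group), which act 2-transitively and 4-transitively on the coordinates, respectively \cite{MS}. Translation by a codeword takes any vertex of $G(K)$ to an $e$-set, and these groups are transitive on $e$-sets. So $G(K)$ is vertex-transitive, of valency $2^r-2$ for $r\geq3$, or $20$. Products of the graph for $r=3$ with hypercubes give all valencies $d\geq6$. \qed

\section{Concluding remarks}

The hypotheses of Theorem \ref{thm:main} are needed. The 3-cube shows that squares cannot be allowed to share edges with squares, and the cubic permutahedron shows the same for squares and hexagons. The hexagonal lattice $\Gamma(3,3,3)$ shows that finiteness is necessary, even for vertex-transitive graphs of girth six.

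In the excluded case $n=2e+1$, the construction of Theorem \ref{thm:codes} applied to the repetition code gives $M_{e+1}$. So the middle level graphs are the simplest members of the family arising from perfect codes.

We have not classified all finite vertex-transitive partial cubes. Such a graph is standard if its valency is at most three or its squares are isolated, and it need not be standard from valency six on. Two valencies remain undecided.

\begin{prob}
Is every finite vertex-transitive partial cube of valency four or five standard?
\end{prob}

\end{document}
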